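\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\def\op{\operatorname}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\centerline{\large\bf Vectors of Small Weight in the Permutation Module}
\centerline{\large\bf on Flag Varieties}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let ${\bf G}$ be a connected reductive group over a field $\F$, finite or infinite, and let $\Bbbk$ be any field. The permutation module of ${\bf G}(\F)$ on its flags has $2^f$ natural subquotients $E_J$, where $f$ is the semisimple $\F$-rank. Chen and Dong proved that they are irreducible when $\F=\bar{\F}_q$. We show that every nonzero vector of $E_J$ involving at most $|\F|$ flags generates $E_J$, and we determine the submodule generated by any such vector of the whole permutation module. The only exception concerns symplectic groups over $\F_q$ with $q$ odd and $\op{char}\Bbbk=2$. There $q$ is replaced by $d-1$, where $d$ is the minimum weight of an extended quadratic residue code. The bound for the permutation module is optimal for every split group, every $q$ and every $\Bbbk$.
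\end{abstract}

\section{Introduction}

Let ${\bf G}$ be a connected reductive group over a field $\F$, let ${\bf B}$ be a minimal parabolic $\F$-subgroup, and write $G$, $B$ for the groups of $\F$-points. For a field $\Bbbk$, the permutation module $\M=\Bbbk[G/B]$ has natural submodules $\M_J$ and subquotients $E_J$, one for each set $J$ of simple reflections. The two extreme $E_J$ are the trivial module and the Steinberg module.

For $\F=\bar{\F}_q$ these modules were introduced by Xi \cite{X}, and the Steinberg module is irreducible by \cite{X} and \cite{Y}. After the partial results of \cite{D1}, Chen and Dong proved that all $E_J$ are irreducible, in \cite{CD1} for cross characteristic and in \cite{CD2} for defining characteristic. Putman and Snowden \cite{PS} proved the irreducibility of the Steinberg module over every infinite field. Dong \cite{D2} then treated all $E_J$ over algebraically closed fields. Related results on Grassmannians are in \cite{BR}.

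Over a finite field the $E_J$ are reducible in general. This happens for $\Bbbk=\mathbb{C}$ (see \cite[Section 4]{CD1}), and in cross characteristic it happens for the Steinberg module (see \cite{Ge}). One may ask what remains of the theorem of Chen and Dong for a fixed finite field. Call the number of flags in the support of a vector its \emph{weight}. In any finite transitive permutation module, a nonzero vector of small weight generates a submodule of large dimension \cite{GGI}, but this inequality does not identify the submodule.

We prove that the irreducibility theorem holds over \emph{every} field $\F$ for vectors of weight at most $|\F|$. Every nonzero vector of $E_J$ of such weight generates $E_J$, and every vector of $\M$ of such weight generates an explicit sum of modules $\M_J$ (Theorem \ref{main}). The group need not be split, and $\Bbbk$ is arbitrary. There is one exceptional situation, typified by $Sp_{2m}(q)$ with $q$ odd and $\op{char}\Bbbk=2$, in which the correct bound is given by a quadratic residue code. In both situations the bound for $\M$ is exact for all split groups (Proposition \ref{sharp}). Over an infinite field the condition on the weight is empty, so the irreducibility theorems of \cite{CD1}, \cite{CD2}, \cite{PS} and \cite{D2} are special cases. We also obtain an effective form of the theorem of \cite{CD1} (Corollary \ref{effective}).

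The main point is that the retraction of the building onto an apartment agrees, on any $|\F|$ flags, with an element of $\Bbbk G$. The proof has three steps. (1) We compute the span of the retractions of all translates of a vector, using only that $|\F|$ flags cannot fill a panel. This refines \cite[Claim 2]{CD1} and the non-vanishing of the augmentation in \cite{PS} and \cite{D2}. The operators that occur generate the Hecke group algebra of Hivert and Thi\'ery \cite{HT}. (2) We pass to the limit along a cocharacter, an idea that comes from \cite{Y} and \cite{PS}. Over an infinite field this is always possible. Over $\F_q$ we can do it only modulo a long root subgroup, and we deduce that a minimal counterexample yields a cuspidal quotient of the Steinberg module in which long root subgroups fix no nonzero vector. (3) Such quotients exist only for $SL_2$, $SU_3$ and $Sp_4$, where we examine them directly.

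Section 2 fixes the notation and contains the auxiliary lemmas. In Section 3 we prove the main theorem and two corollaries. Section 4 shows that the bound is sharp, and Section 5 lists some questions.

\section{Notation and Preliminaries}

We use \cite{Bo} and \cite{C} for the structure of reductive groups. Algebraic groups are printed in boldface, and their groups of rational points in ordinary type. Let ${\bf S}\subset{\bf B}$ be a maximal split torus, ${\bf T}$ its centralizer, and ${\bf U}$ the unipotent radical of ${\bf B}$. Let $W$ be the relative Weyl group, with simple reflections $s_i$ $(i\in I)$ and longest element $w_0$. For $J\subset I$ put $J'=I\setminus J$. Let $P_J=L_J\ltimes U^J$ be the standard parabolic subgroup with Weyl group $W_J$, and write $P_i=P_{\{i\}}$. Since root groups are affine spaces, $|P_i/B|\ge|\F|+1$.

The elements of $G/B$ are called flags. The group $G_{\op{ad}}$ of rational points of the adjoint group also acts on them. We identify $w\in W$ with the flag $\dot wB$, so that $\Bbbk W\subset\M=\Bbbk[G/B]$. The \emph{retraction} $\rho:\M\to\Bbbk W$ is the linear map with $\rho(u\dot wB)=w$ for $u\in U$. Let $\pi_J:\M\to\Bbbk[G/P_J]$ be the projection. As in \cite{X}, put
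$$\eta_J=\sum_{w\in W_J}(-1)^{\ell(w)}w,\qquad \M_J=\Bbbk G\eta_J,\qquad E_J=\M_J\Big/\sum_{K\supsetneq J}\M_K.$$
Let $\mathscr{R}(w)=\{i\in I\mid ws_i<w\}$. For a flag $x$ with $\rho(x)=w$, choose $u_x\in U$ with $x=u_x\dot wB$, taking $u_w=1$. Put $\mathscr{R}(x)=\mathscr{R}(w)$ and $b_x=u_x\dot w\eta_{\mathscr{R}(w)}$. Then $b_x-x$ is supported on Bruhat cells of smaller length, so the $b_x$ form a basis of $\M$. Moreover $\rho(b_x)=b_w$. The next lemma is essentially known (see \cite[Proposition 3.2]{CD1} and \cite[Section 2]{D2}).

\begin{Lem}\label{basis}
The $b_x$ with $\mathscr{R}(x)\supset J$ form a basis of $\M_J$, and the $b_x$ with $\mathscr{R}(x)\not\subset J$ form a basis of $\ker\pi_{J'}$. In particular, $\pi_{J'}$ induces an embedding $E_J\subset\Bbbk[G/P_{J'}]$.
\end{Lem}
\begin{proof}
If $\mathscr{R}(x)\supset J$, then $b_x\in\M_J\subset\bigcap_{i\in J}\ker\pi_{\{i\}}$. Let $\xi\ne0$ lie in this intersection, and let $x$ be a flag in its support with $\ell(\rho(x))$ maximal. If $i\in J\setminus\mathscr{R}(x)$, all other flags with the same image in $G/P_i$ lie in a longer cell, whence $\pi_{\{i\}}\xi\ne0$. So $\mathscr{R}(x)\supset J$. Subtracting a multiple of $b_x$ and repeating gives the first assertion, and also $\M_{\{i\}}=\ker\pi_{\{i\}}$. Since $P_{J'}$ is generated by $B$ and the $P_i$ with $i\in J'$, we have $\ker\pi_{J'}=\sum_{i\in J'}\ker\pi_{\{i\}}$. The rest follows.
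\end{proof}

The weight of a vector of $E_J$ is the size of its support in $G/P_{J'}$.

Let $A$ be a $\Bbbk$-vector space with trivial $G$-action. The weight of $\xi=\sum_xx\otimes\xi(x)\in\M\otimes A$ is the number of flags $x$ with $\xi(x)\ne0$. A submodule of $\M\otimes A$ is \emph{standard} if it has the form $M=\sum_J\M_J\otimes A_J$ for subspaces $A_J\subset A$. We may assume that $A_J\subset A_K$ for $J\subset K$. Then Lemma \ref{basis} gives
\begin{equation}\label{std1}
M=\bigoplus_xb_x\otimes A_{\mathscr{R}(x)},\qquad \rho(M)=\bigoplus_{w\in W}b_w\otimes A_{\mathscr{R}(w)}\subset M.
\end{equation}
As $b_x=u_xb_{\rho(x)}$, we get
\begin{equation}\label{std2}
M=\Bbbk U\rho(M),\qquad (1-\rho)M\subset\sum_{u\in U}(u-1)M.
\end{equation}
For $\xi\in\M\otimes A$, let $A_J(\xi)$ be the span of the coefficients of $\pi_{J'}\xi$, and put
$$\M(\xi)=\sum_J\M_J\otimes A_J(\xi).$$
Clearly $\M(g\xi)=\M(\xi)$ for $g\in G$. If $\xi=\sum b_x\otimes a_x$, then $A_J(\xi)$ is spanned by the $a_x$ with $\mathscr{R}(x)\subset J$, because the corresponding $\pi_{J'}b_x$ form a basis of $\Bbbk[G/P_{J'}]$. So $\M(\xi)$ is the smallest standard submodule containing $\xi$.

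\medskip
The next lemma is all that we need about infinite fields. Statements of this kind are proved in \cite{PS} by other methods. Our proof is the PET induction of Bergelson \cite{Be}, in the form used by Leibman \cite{Le} for nilpotent groups.

\begin{Lem}\label{pet}
Let $\F$ be infinite and let $V$ be a $\Bbbk U$-module. Let $f(t)=\sum_jg_j(t)y_j$ be a finite sum with $g_j\in{\bf U}(\F[t])$ and $y_j\in V$. If $f(t)=0$ for all but finitely many $t\in\F$, then $f(t)=0$ for all $t\in\F$.
\end{Lem}
\begin{proof}
Absorbing $g_j(0)$ into $y_j$, we assume $g_j(0)=1$. Embed ${\bf U}$ in a group of upper unitriangular matrices, and order the positions above the diagonal by increasing distance from the diagonal. On the subgroup of matrices vanishing before position $k$, the entry at $k$ is a homomorphism to the additive group.

If $g\ne1$ and $g(0)=1$, let $k$ be the first position at which $g$ is nonzero, and let $ct^e$ be the leading term of that entry. Call $(k,e)$ the level and $(k,e,c)$ the symbol of $g$. A level is higher if its position is earlier, or if the position is the same and $e$ is larger. To the family $(g_j)$ attach the function which counts, at each level, the distinct symbols of the members $g_j\ne1$. Compare two such functions at the highest level where they differ. This is a well-ordering, and we use induction along it.

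If all $g_j=1$, then $f$ is constant. Otherwise let $g_1\ne1$ have the lowest level. For $h\in\F$, the function $g_1(t)^{-1}(f(t+h)-f(t))$ vanishes for almost all $t$. It is a sum of the same kind for the family
$$g_1(t)^{-1}g_j(t),\qquad g_1(t)^{-1}g_j(t+h)g_j(h)^{-1}\qquad(g_j\ne1).$$
The symbols at levels above that of $g_1$ are unchanged. At the level of $g_1$, the leading coefficient of $g_1$ is subtracted from each leading coefficient, so there is one symbol fewer. By induction $f(t+h)=f(t)$ for all $t$ and $h$. In either case $f$ is constant, hence zero.
\end{proof}

In the rest of this section $q$ is a power of a prime $p$, the field $\Bbbk$ is algebraically closed with $\op{char}\Bbbk\ne p$, and $\psi:\F_q\to\Bbbk^\times$ is a nontrivial additive character. For a linear character $\chi$ of a finite $p$-group $D$, let $e_\chi\in\Bbbk D$ be the corresponding idempotent. We write $e_D$ if $\chi$ is trivial.

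We need the following known fact \cite{M}.

\begin{Lem}\label{heart}
Let $q$ be odd and $q+1=0$ in $\Bbbk$. The $SL_2(q)$-module of vectors in $\Bbbk[\mathbb{P}^1(\F_q)]$ with coefficient sum zero, modulo the constant vectors, is irreducible if and only if $\op{char}\Bbbk\ne2$.
\end{Lem}

For $q$ odd and $\op{char}\Bbbk=2$, let $\mathcal{Q}\subset\Bbbk[\mathbb{P}^1(\F_q)]$ consist of the vectors $(c_x)$ such that
$$c_\infty=\sum_{x\in\F_q}c_x,\qquad \sum_{x\in\F_q}c_x\psi(tx)=0\quad\text{for all nonzero squares }t.$$
This is the extended quadratic residue code (see \cite{LM}), of dimension $(q+1)/2$. It is stable under $SL_2(q)$. Indeed, the module in Lemma \ref{heart} has just two proper nonzero $B$-submodules. One is the image of $\mathcal{Q}$, and $PGL_2(q)$ interchanges them. Let $d(q)$ be the minimum weight of a nonzero vector of $\mathcal{Q}$.

\begin{Lem}\label{fourier}
Let $f$ be a linear combination of at most $m$ additive characters of $\F_q$, with coefficients in a $\Bbbk$-vector space. Suppose that $f$ vanishes on $\Lambda\subset\F_q^\times$. Then $f(0)=0$ in each of the following cases:

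\noindent $\op{(a)}$ $\Lambda=\F_q^\times$ and $m<q$;

\noindent $\op{(b)}$ $q$ is odd, $\Lambda$ is the set of nonzero squares, and $m^2<q$;

\noindent $\op{(c)}$ $q$ is odd, $\Lambda$ is the set of nonzero squares, $\op{char}\Bbbk=2$, and $m\le d(q)-2$.
\end{Lem}
\begin{proof}
We may assume $f(t)=\sum_xc_x\psi(tx)$ with $c_x\in\Bbbk$. In (a), some $c_x$ is zero, and $0=qc_x=\sum_tf(t)\psi(-tx)=f(0)$. In (b), apply (a) to $f(t)f(\varepsilon t)$ with $\varepsilon$ a nonsquare; this is the classical square root argument. In (c), putting $c_\infty=f(0)$ gives a vector of $\mathcal{Q}$ of weight less than $d(q)$.
\end{proof}

Some vector of $\mathcal{Q}$ of weight $d(q)$ has $c_\infty\ne0$. So (b) and the Singleton bound give the well known inequalities
\begin{equation}\label{dq}
\sqrt q\le d(q)-1\le(q+1)/2.
\end{equation}

In the last two lemmas ${\bf G}$ is simply connected and absolutely almost simple over $\F_q$. Let $\theta$ be the highest absolute root, and let $Z={\bf U}_\theta(\F_q)$. This is a normal subgroup of $B$ of order $q$.

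\begin{Lem}\label{fixed}
Unless $G$ is $SL_2(q)$, $SU_3(q)$ or $Sp_4(q)$, every nonzero $\Bbbk G$-module has a nonzero $Z$-fixed vector.
\end{Lem}
\begin{proof}
It suffices to find a subgroup $D$, isomorphic to an $\F_q$-vector space, such that every linear form on $D$ vanishes on a line which is conjugate to $Z$. Any eigenvector of $D$ is then fixed by a conjugate of $Z$.

For $Sp_{2m}(q)$ with $m\ge3$, let $D$ be the group of symmetric $m\times m$ matrices in the Siegel parabolic subgroup. For $SU_m(q)$ with $m\ge4$, let $D$ be the analogous group of Hermitian $2\times2$ matrices in $SU_4(q)$. The lines spanned by $vv^{\mathsf T}$, respectively $v\bar v^{\mathsf T}$, are groups of transvections, conjugate to $Z$. A linear form evaluated on these matrices is a quadratic form in $v$ in at least three variables over $\F_q$, so it has a nontrivial zero.

In all other types there is a long simple root $\alpha$, fixed by the Frobenius map, with $\langle\alpha,\theta^\vee\rangle=1$. Then $D=U_\theta U_{\theta-\alpha}$ is the natural module of $\langle U_\alpha,U_{-\alpha}\rangle\cong SL_2(q)$, and all its lines are conjugate to $Z$.
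\end{proof}

\begin{Lem}\label{small}
Let $G$ be $SU_3(q)$, or $Sp_4(q)$ with $q$ odd, or $SL_2(q)$ with $q$ odd and $\op{char}\Bbbk\ne2$. Put $R=\Bbbk Ge_Z\eta_I$ and $Y=\M_I/R$, and assume $Y\ne0$. Then $Y$ is irreducible. For $SL_2(q)$ and $SU_3(q)$, every nonzero vector of $R$ has weight at least $q+1$.
\end{Lem}
\begin{proof}
Since $\M_I=\Bbbk U\eta_I$ and $U$ normalizes $Z$, we have $e_ZY=0$. So $R$ contains every vector of $\M_I$ fixed by a conjugate of $Z$.

In rank one, let $b$ be the sum of the $q+1$ flags in the orbit of $B$ under $\langle U_\theta,U_{-\theta}\rangle$. Then $qe_Z\eta_I=(q+1)B-b$ and $\dot w_0b=b$. Hence $(q+1)\eta_I\in R$. So $r=\op{char}\Bbbk$ is a prime dividing $q+1$, and $R=\Bbbk Gb$. For $SL_2(q)$ this is the line of constant vectors, and Lemma \ref{heart} applies.

\smallskip
\noindent{\it The group $SU_3(q)$.} The flags are the $\F_{q^2}$-points of the Hermitian curve $\mathcal{C}$, a smooth plane curve of degree $q+1$. The translates of $b$ are the blocks of the classical unital, which are cut out by the secant lines. By a theorem of Hiss \cite{H}, the blocks span a space of dimension $q^3-q^2+q$ in any characteristic dividing $q+1$. Thus $\dim Y=q(q-1)$. The torus $T$ permutes the $q-1$ nontrivial characters of $Z$ transitively, and the irreducible $U$-modules lying over them have dimension $q$. So $Y$ is irreducible.

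Suppose that $R$ contains a nonzero vector whose support $\Sigma$ has at most $q$ points. Since $R$ is defined over $\F_r$, we may take its coefficients in $\F_r$ and lift them to integers $0<c_x<r$. Modulo $r$, the divisor $\sum c_xx$ is an integral combination of blocks. The tangent at a rational point $x$ cuts out $(q+1)x$. Hence the effective divisors
$$\frac{q+1}{r}\sum_{x\in\Sigma}c_xx,\qquad\frac{q+1}{r}\sum_{x\in\Sigma}(r-c_x)x$$
are linearly equivalent to multiples of a line section. A smooth plane curve is projectively normal, so they are cut out by forms $g$ and $g'$. Now $gg'$ and the product of the tangents at the points of $\Sigma$ cut out the same divisor. They have degree $|\Sigma|<\deg\mathcal{C}$, so they are proportional as polynomials. Thus $g$ is a product of tangents, and the multiplicities of its divisor are divisible by $q+1$. This contradicts $0<c_x<r$.

\smallskip
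\noindent{\it The group $Sp_4(q)$.} A flag is a pair $(l,\Pi)$, with $l$ a line in a Lagrangian plane $\Pi\subset\F_q^4$. For a nondegenerate plane $H$ and lines $l\subset H$, $l'\subset H^\perp$, put $[l,l']=(l,l+l')-(l',l+l')$. For distinct lines $l_1',l_2'\subset H^\perp$, put $\gamma(l)=[l,l_1']-[l,l_2']$. If $l_1\ne l_2$, then $\gamma(l_1)-\gamma(l_2)$ is a translate of $\eta_I$. Summing it over the transvections with centre $l_1$ gives $(q+1)\gamma(l_1)-\sum_l\gamma(l)\in R$. As before it follows that $q+1=0$ in $\Bbbk$, and so
\begin{equation}\label{rel}
\sum_{l\subset H}\big([l,l_1']-[l,l_2']\big)\in R.
\end{equation}

Write $\F_q^4=\F_q^2\oplus\F_q^2$, with the form $x^{\mathsf T}y'-y^{\mathsf T}x'$, and let $B$ fix $0\oplus\F_q^2$. The orthogonal of the graph of a matrix is the graph of its transpose. Let $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The symmetric matrices are the $\Omega X$ with $\op{tr}X=0$. The radical $D$ of the Siegel parabolic subgroup is the group of these $X$, acting by $(x,y)\mapsto(x,y+\Omega Xx)$. Its characters are $\chi(X)=\psi(\op{tr}CX)$ with $\op{tr}C=0$.

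A nonzero nilpotent $X$ spans a conjugate of $Z$. So $e_\chi Y\ne0$ forces $C$ to have no eigenline in $\F_q^2$. Such $\chi$ correspond to the anisotropic binary quadratic forms, and form one orbit under the Levi subgroup $GL_2(q)$. It is therefore enough to prove $\dim e_\chi Y\le1$ for such a $\chi$.

Identify $\F_q^2$ with $\F_{q^2}$ so that $C$ is multiplication by an element $\delta\notin\F_q$ with $\delta^2\in\F_q$. The lines in $\F_q^2$ then form the cyclic group $\Gamma=\F_{q^2}^\times/\F_q^\times$. Let $\mathfrak a$ be the augmentation ideal of $\Bbbk\Gamma$. Define $\Theta:\M\to\Bbbk\Gamma$ by $\Theta(l,\Pi)=\chi(X)a$ if $\Pi$ is the graph of $\Omega X$ and $l$ projects to $a\in\Gamma$ in the first summand. Put $\Theta(l,\Pi)=0$ if $\Pi$ is not a graph. Then $\Theta e_\chi=\Theta$ and $\Theta(\M_I)\subset\mathfrak a$. A vector of $\M_I$ is determined by its coefficients on the big cell, and $D$ permutes the Lagrangian graphs simply transitively. So $\Theta$ is injective on $e_\chi\M_I$. Since $\dim\mathfrak a/\mathfrak a^2\le1$, it remains to show that $\Theta(R)\supset\mathfrak a^2$.

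For $c\in\F_q^\times$, let $H$ be the graph of $c\Omega$, so that $H^\perp$ is the graph of $-c\Omega$. Let $l\subset H$ and $l'\subset H^\perp$ project to $a,a'\in\Gamma$. If $a=a'$, then $l+l'$ is not a graph. Otherwise $a=\langle\delta+z\rangle a'$ for a unique $z\in\F_q$, and $l+l'$ is the graph of $c\Omega\sigma$, where $\sigma$ acts as $1$ on $a$ and as $-1$ on $a'$. To compute $\op{tr}C\sigma$ we may take $a'=\langle1\rangle$. Then $\sigma(1)=-1$ and $\sigma(\delta)=\delta+2z$, so $\op{tr}C\sigma=2z$. Thus $\Theta[l,l']=\psi(2cz)(a-a')$, and $\Theta$ maps (\ref{rel}) to
$$(a_1'-a_2')\kappa_c,\qquad\text{where }\ \kappa_c=\sum_{z\in\F_q}\psi(2cz)\langle\delta+z\rangle.$$
Hence $\Theta(R)\supset\mathfrak a\kappa_c$ for all $c\ne0$. The span of the $\kappa_c$ contains every difference of two nonidentity elements of $\Gamma$. In particular it contains $a-a^2$ for a generator $a$ of $\Gamma$, and this element generates $\mathfrak a$. So $\Theta(R)\supset\mathfrak a^2$.
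\end{proof}

\section{The proof of the main theorem}

Now $\F$ and $\Bbbk$ are arbitrary again. We call ${\bf G}$ \emph{exceptional} (for $\Bbbk$) if $\F=\F_q$ with $q$ odd, $\op{char}\Bbbk=2$, and for some $i\in I$ the permutation group induced by $P_i$ on $P_i/B$ is $PSL_2(q)$ acting on $\mathbb{P}^1(\F_q)$. This never happens if the centre of ${\bf G}$ is connected, since then $G$ maps onto $G_{\op{ad}}$. It also requires a simple root all of whose Cartan integers are even. So among the absolutely almost simple groups it happens only for $Sp_{2m}$ $(m\ge1)$. Put
$$\nu=\nu({\bf G})=\begin{cases}\infty&\text{if $\F$ is infinite,}\\ q&\text{if $\F=\F_q$ and ${\bf G}$ is not exceptional,}\\ d(q)-1&\text{if ${\bf G}$ is exceptional.}\end{cases}$$

\begin{Thm}\label{main}
Let ${\bf G}$ be a connected reductive group over a field $\F$, and let $\Bbbk$ be any field.

\noindent $(1)$ For every $J\subset I$, each nonzero vector of $E_J$ of weight at most $\nu$ generates $E_J$.

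\noindent $(2)$ For every vector space $A$, each $\xi\in\M\otimes A$ of weight at most $\nu$ generates the standard submodule $\M(\xi)$. In particular, if $\xi\in\M$ has weight at most $\nu$, then $\Bbbk G\xi$ is the sum of the $\M_J$ for which $\pi_{J'}\xi\ne0$.
\end{Thm}

We deduce the theorem from two propositions.

\begin{Prop}\label{span}
If $\xi\in\M\otimes A$ has weight at most $|\F|$, then $\rho(\Bbbk G\xi)=\rho(\M(\xi))$.
\end{Prop}
\begin{proof}
Let $\mu_i^+$ and $\mu_i^-$ be the operators on $\Bbbk W$ sending $w$ to the longer and the shorter of $w$ and $s_iw$, respectively. We first show that they preserve $X=\rho(\Bbbk G\xi)$.

Let $x$ be a flag with $\rho(x)\in\{w,s_iw\}$, where $w<s_iw$. Since $Bs_iB\cdot BwB=Bs_iwB$, there is exactly one coset $gB\in P_i/B$ with $\rho(g^{-1}x)=w$. For all the other cosets $\rho(g^{-1}x)=s_iw$. Let $\xi'$ be a translate of $\xi$, and let $\Sigma$ be the set of cosets singled out in this way by the flags in its support. By the bound on the weight, there is a coset $g_0B\in P_i/B$ outside $\Sigma$. Then
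$$\rho(g_0^{-1}\xi')=\mu_i^+\rho(\xi'),\qquad \sum_{gB\in\Sigma}\big(\rho(g^{-1}\xi')-\rho(g_0^{-1}\xi')\big)=(\mu_i^--\mu_i^+)\rho(\xi').$$
So $X$ is stable under $\mu_i^\pm$, and hence under $s_i=\mu_i^++\mu_i^--1$.

Fix $J$. A high power $\mu$ of $\prod_{i\in J'}\mu_i^-$ sends each $w$ to the shortest element of $W_{J'}w$. This element is $1$ if $w\in W_{J'}$, and otherwise it has a left descent in $J$. The $\mu_i^+$ define the regular representation of the $0$-Hecke algebra, so they satisfy the braid relations. Define $\mu_v^+$ by a reduced expression of $v$, and put $\tau=\sum_{v\in W_J}(-1)^{\ell(v)}\mu_v^+$. Then $\tau(1)=\eta_J$. If $s_iw<w$ for some $i\in J$, then $\tau(w)=0$, since the terms for $v$ and $vs_i$ cancel. Therefore
$$\tau\mu\rho(g^{-1}\xi)=\eta_J\otimes\sum_{x\in gP_{J'}/B}\xi(x)\qquad(g\in G).$$
So $X\supset\Bbbk W\eta_J\otimes A_J(\xi)$ for all $J$, and $X\supset\rho(\M(\xi))$ by (\ref{std1}). The other inclusion is clear.
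\end{proof}

For a positive integer $n$, consider the following property of ${\bf G}$.

\medskip
\noindent $(*_n)$ {\it For any flags $x_1,\dots,x_n$ there is $a\in\Bbbk G$ with $ax_j=\rho(x_j)$ for all $j$.}

\medskip
\noindent Equivalently, $\rho(\xi)\in\Bbbk G\xi$ for all $A$ and all $\xi\in\M\otimes A$ of weight at most $n$. To see this, take $\xi=\sum x_j\otimes a_j$ with $(a_j)$ a basis of $A=\Bbbk^n$.

\begin{Prop}\label{retract}
Property $(*_n)$ holds for all $n\le\nu$.
\end{Prop}

\noindent{\it Proof for infinite $\F$.}
Write $\xi=\sum u_jw_j\otimes a_j$ with $u_j\in U$ and $w_j\in W$. Let $\lambda$ be a cocharacter of ${\bf S}$ which is positive on all positive roots. Then $g_j(t)=\lambda(t)u_j\lambda(t)^{-1}$ lies in ${\bf U}(\F[t])$, and $g_j(0)=1$. The sum $\sum g_j(t)w_j\otimes a_j$ equals $\lambda(t)\xi$ for $t\ne0$, and $\rho(\xi)$ for $t=0$. Apply Lemma \ref{pet} to $(\M\otimes A)/\Bbbk G\xi$. \qed

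\medskip
Now let $\F=\F_q$, of characteristic $p$. Property $(*_n)$ asserts the solvability of linear systems over the prime field of $\Bbbk$, so we may assume that $\Bbbk$ is algebraically closed. Fix $q$, $\Bbbk$ and $n$, and suppose that $(*_n)$ fails for some ${\bf G}$ with $n\le\nu({\bf G})$. Choose such a ${\bf G}$ with $|I|$ minimal. Subject to this, choose ${\bf G}$ simply connected and almost simple over $\F_q$ if that is possible. Clearly $I\ne\emptyset$, and $n\le q$ by (\ref{dq}).

If ${\bf L}_J$ is exceptional, then so is ${\bf G}$. Hence ${\bf L}_J$ satisfies $(*_n)$ for $J\ne I$. If $w$ is the shortest element of $W_Jw$, the $L_J$-orbit of the flag $w$ is a copy of $L_J/(B\cap L_J)$, on which $\rho$ is the retraction for $L_J$. Consequently, for $J\ne I$,
\begin{equation}\label{levi}
\rho(y)\in\Bbbk L_Jy\quad\text{if $y$ has weight at most $n$ and is supported on $L_JW$.}
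\end{equation}

Choose a finite dimensional $A$ and $\xi\in\M\otimes A$ of weight at most $n$ with $\rho(\xi)\notin\Bbbk G\xi$. Put $M=\M(\xi)$ and $A_J=A_J(\xi)$. By (\ref{std1}), $\Bbbk G\xi\ne M$. Let $N$ be a maximal submodule of $M$ containing $\xi$, and let $\varphi:M\to V=M/N$ be the quotient map. We are free to replace $\xi$ by a translate.

\medskip
\noindent{\bf Claim 1.} {\it We have $\op{char}\Bbbk\ne p$, and $\varphi(\M_J\otimes A_J)=0$ for $J\ne I$. After translating $\xi$, two flags of its support lie in $W$, and the vector $v=\varphi(\rho(\xi))$ is nonzero and satisfies $V=\Bbbk Uv$.}

\smallskip
\noindent{\it Proof of Claim 1.}
By Proposition \ref{span}, $\rho(N)=\rho(M)$. So (\ref{std2}) gives $V=\sum_{u\in U}(u-1)V$. Since $U$ is a finite $p$-group, this forces $\op{char}\Bbbk\ne p$.

Let $J\ne I$ and $e=e_{U^J}$. A translate of $\xi$ can be written as $g\xi=\sum u_ju_j'w_j\otimes a_j$, with at most $n$ terms, $u_j\in U^J$ and $u_j'\in U\cap L_J$. Put $y=\sum u_j'w_j\otimes a_j$. Then $ey=eg\xi\in N$ and $\rho(y)=\rho(g\xi)$. As $e$ commutes with $L_J$, (\ref{levi}) gives $e\rho(g\xi)\in N$. By Proposition \ref{span}, $e\rho(M)\subset N$. As $e$ commutes with $U$, (\ref{std2}) gives $eV=0$. But $e\eta_J=\eta_J$, so $\varphi(\M_J\otimes A_J)=0$.

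It follows that $\varphi(\eta_I\otimes\xi(x))\ne0$ for some flag $x$, and we translate $\xi$ so that $x=B$. Write $\rho(\xi)=\sum b_w\otimes a_w$ with $a_w\in A_{\mathscr{R}(w)}$. The terms with $w\ne w_0$ are killed by $\varphi$, and $b_{w_0}=(-1)^{\ell(w_0)}\eta_I$. Comparing the coefficients of the flag $B$ gives $\xi(B)\equiv(-1)^{\ell(w_0)}a_{w_0}$ modulo $\sum_{J\ne I}A_J$. Hence $v=\varphi(\eta_I\otimes\xi(B))\ne0$. Since $\M_I=\Bbbk U\eta_I$ and $V$ is irreducible, $V=\Bbbk Uv$.

Finally $\xi\ne\rho(\xi)$, so the support of $\xi$ contains a second flag. We move it into $W$ by an element of $U$. This changes neither $B$ nor $\rho(\xi)$. \qed

\medskip
\noindent{\bf Claim 2.} {\it Let $J\ne I$, and let $Z\subset U^J$ be a normal subgroup of $P_J$ such that $U^J/Z$ is a vector space over a finite field $\F_{q'}$. Let $\Lambda\subset\F_{q'}^\times$. Suppose that for each $t\in\Lambda$ there is $h_t\in G_{\op{ad}}$ which centralizes $L_J$, fixes the flags in $W$, acts on $U^J/Z$ as the scalar $t$, and satisfies $h_t\xi\in N$. If one of the conditions of Lemma \ref{fourier} holds for $\F_{q'}$, $\Lambda$ and $m=n-1$, then $e_Zv=0$. In particular $Z\ne1$.}

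\smallskip
\noindent{\it Proof of Claim 2.}
Two flags of the support of $\xi$ lie in $W$. So we can write $\xi=\sum_{j=1}^{n-1}u_jy_j$, where $u_j\in U^J$, the $y_j$ are supported on $L_JW$, and $y=\sum y_j$ has weight at most $n$. Let $\chi$ be a character of $U^J/Z$, regarded as a character of $U^J$, and let $\bar u_j$ be the image of $u_j$. The function
$$f(t)=\sum_{j=1}^{n-1}\chi(t\bar u_j)\,e_\chi y_j\qquad(t\in\F_{q'})$$
satisfies $f(t)=e_\chi h_t\xi\in N$ for $t\in\Lambda$. Lemma \ref{fourier}, applied in $(\M\otimes A)/N$, gives $e_\chi y=f(0)\in N$. Summing over $\chi$ gives $e_Zy\in N$. Since $e_Z$ commutes with $L_J$ and $\rho(y)=\rho(\xi)$, the claim follows from (\ref{levi}). \qed

\medskip
The simply connected cover of the derived group of ${\bf G}$ is a product of groups ${\bf G}_k=\op{Res}_{\F_{q_k}/\F_q}{\bf H}_k$, with ${\bf H}_k$ absolutely almost simple over $\F_{q_k}$. They correspond to the connected components $I_k$ of $I$. The set $G/B$ is the product of the sets of flags of the $G_k$, and $\rho$ is the product of their retractions.

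\medskip
\noindent{\bf Claim 3.} {\it The highest root subgroup $Z_k$ of $G_k$ has no nonzero fixed vector in $V$. Each $G_k$ is $SL_2(q_k)$, $SU_3(q_k)$ or $Sp_4(q_k)$.}

\smallskip
\noindent{\it Proof of Claim 3.}
Let $\theta$ be the highest root of ${\bf H}_k$, and let $J$ correspond to the simple roots orthogonal to $\theta$, including those outside $I_k$. Every positive root $\alpha\ne\theta$ has $\langle\alpha,\theta^\vee\rangle\in\{0,1\}$. So $U^J/Z_k$ is an $\F_{q_k}$-vector space on which $\theta^\vee(t)\in G_k$ acts as $t$. Since $n-1<q_k$, Claim 2 with condition (a) gives $e_{Z_k}v=0$. As $V=\Bbbk Uv$ and $U$ normalizes $Z_k$, we get $e_{Z_k}V=0$. Now use Lemma \ref{fixed}. \qed

\medskip
\noindent{\it Proof of Proposition \ref{retract} for finite $\F$.}
If ${\bf H}_k$ is $SL_2$ or $Sp_4$, let $\omega_k$ be the fundamental coweight dual to its long simple root. It takes only the values $0$ and $1$ on positive roots. Hence the elements $h_t=\omega_k(t)\in G_{\op{ad}}$ satisfy the requirements of Claim 2 with $Z=1$, except possibly for $h_t\xi\in N$. That requirement holds if $t$ is a square, because $2\omega_k$ is in the coroot lattice and so $\omega_k(t)$ is in the image of $G$. We distinguish two cases.

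\smallskip
\noindent Case (i): all ${\bf G}_k$ are exceptional. Then $q$ is odd, $\op{char}\Bbbk=2$, and each $G_k$ is $SL_2(q)$ or $Sp_4(q)$. If ${\bf G}$ is exceptional, then $n-1\le d(q)-2$, and $\omega_k$ contradicts Claim 2 with condition (c).

If ${\bf G}$ is not exceptional, the image of $G$ in $G_{\op{ad}}$ is larger than that of $\prod G_k$. The quotient of $G_{\op{ad}}$ by the latter image is an elementary abelian $2$-group generated by the $\omega_k(\zeta)$, where $\zeta$ generates $\F_q^\times$. So the image of $G$ contains $\lambda(\zeta)$ for a nonempty sum $\lambda$ of distinct $\omega_k$. It then contains $\lambda(t)$ for all $t\in\F_q^\times$. As $\lambda$ also takes only the values $0$ and $1$ on positive roots, this contradicts Claim 2 with condition (a).

\smallskip
\noindent Case (ii): some ${\bf G}_k$ is not exceptional. Suppose that it satisfies $(*_n)$. Then an element of $\Bbbk G_k$ retracts the $k$-th components of all flags in the support of $\xi$. Applying (\ref{levi}) with $J=I\setminus I_k$ to the resulting vector gives $\rho(\xi)\in N$, which is false. So ${\bf G}_k$ is itself a counterexample, and our choice of ${\bf G}$ forces ${\bf G}={\bf G}_k$.

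If $p=2$ and ${\bf H}_k$ is $SL_2$ or $Sp_4$, every $t$ is a square, and $\omega_k$ contradicts Claim 2 with condition (a). If $p$ is odd, ${\bf H}_k=SL_2$ and $\op{char}\Bbbk=2$, then $q_k\ne q$ because ${\bf G}$ is not exceptional. So $q_k\ge q^2>(n-1)^2$, and $\omega_k$ contradicts Claim 2 with condition (b).

In the remaining cases Lemma \ref{small} applies, with $q_k$ in place of $q$. Let $\op{pr}:\M_I\to Y=\M_I/R$ be the projection. For $a\in A_I$, the map $\M_I\to V$, $z\mapsto\varphi(z\otimes a)$, factors through $Y$ by Claim 3. It is nonzero for $a=\xi(B)$. So $Y$ is irreducible, and we identify it with $V$. By Schur's lemma there is a linear form $\beta$ on $A_I$ with $\varphi(z\otimes a)=\beta(a)\op{pr}(z)$. By Claim 1, $\beta$ vanishes on $A_J$ for $J\ne I$. Thus $1\otimes\beta$ maps $M$ into $\M_I$, and $\varphi=\op{pr}\circ(1\otimes\beta)$. The vector $\xi_0=(1\otimes\beta)\xi$ lies in $R$, has weight at most $q\le q_k$, and is nonzero since $\beta(\xi(B))\ne0$. For $SL_2$ and $SU_3$ this contradicts Lemma \ref{small}.

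For $Sp_4$, every $h_t=\omega_k(t)$ normalizes $G$ and $Z_k$ and fixes all $\eta_J$. So it preserves $M$ and $R$, and $\varphi(h_t\xi)=\op{pr}(h_t\xi_0)=0$ for all $t\in\F_{q_k}^\times$. This contradicts Claim 2 with condition (a). \qed

\medskip
\noindent{\it Proof of Theorem \ref{main}.}
Let $\xi$ have weight at most $\nu$. By Proposition \ref{retract}, $\Bbbk G\xi$ contains $\rho(g\xi)$ for all $g\in G$. These vectors span $\rho(\M(\xi))$ by Proposition \ref{span}, and so generate $\M(\xi)$ by (\ref{std2}). This proves (2). A nonzero vector of $E_J\subset\Bbbk[G/P_{J'}]$ has the form $\pi_{J'}\xi$ for some $\xi\in\M$ of the same weight. By (2), $\Bbbk G\xi\supset\M_J$. Applying $\pi_{J'}$ gives (1). \qed

\begin{Cor}
If $\F$ is infinite, every submodule of $\M$ is a sum of modules $\M_J$. The $E_J$ are absolutely irreducible and pairwise non-isomorphic, and $\M$ has length $2^{|I|}$.
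\end{Cor}
\begin{proof}
Every vector has finite weight, so all submodules of $\M\otimes A$ are standard, and $E_J$ is irreducible for every $\Bbbk$. The length follows from Lemma \ref{basis}. For $J\ne K$, regard $E_J\oplus E_K$ as a subquotient of $\M\otimes\Bbbk^2$. By (\ref{std1}), each of its submodules is the sum of its intersections with the two summands. So none of them is the graph of an isomorphism.
\end{proof}

The $E_J$ over $\bar{\F}_q$ are in general not unions of irreducible modules of the finite groups ${\bf G}(\F_{q^m})$, by \cite[Section 4]{CD1}. Their irreducibility can nevertheless be seen in an extension whose degree is bounded independently of $q$ and $\Bbbk$. For ${\bf G}$ split over $\F_q$, write $E_{J,q^m}$ for the module $E_J$ of ${\bf G}(\F_{q^m})$. It contains $E_{J,q}$.

\begin{Cor}\label{effective}
Let ${\bf G}$ be split over $\F_q$, and let $m\ge\dim{\bf B}$. If ${\bf G}$ is exceptional over $\F_{q^m}$, assume $m\ge2\dim{\bf B}$. Then every nonzero vector of $E_{J,q}$ generates $E_{J,q^m}$. Equivalently, $E_{J,q}$ maps injectively to every nonzero quotient of $E_{J,q^m}$.
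\end{Cor}
\begin{proof}
Let $d_i$ be the degrees of $W$. The number of flags over $\F_q$ is $\prod_i\frac{q^{d_i}-1}{q-1}\le q^{\sum d_i}\le q^{\dim{\bf B}}$. Apply Theorem \ref{main}(1) and (\ref{dq}) over $\F_{q^m}$.
\end{proof}

\section{Sharpness of the bound}

\begin{Prop}\label{sharp}
Let $\F=\F_q$, and assume that $|P_i/B|=q+1$ for some $i\in I$. This holds, for example, if ${\bf G}$ is split and is not a torus. Then for every field $\Bbbk$, Theorem \ref{main}$(2)$ is false with $\nu+1$ in place of $\nu$.
\end{Prop}
\begin{proof}
Standard submodules are stable under $\rho$, so it suffices to show that $(*_{\nu+1})$ fails. We may assume that $\Bbbk$ is algebraically closed. If $\xi\in\Bbbk[P_i/B]$, then $\Bbbk G\xi\cap\Bbbk[P_i/B]=\Bbbk P_i\xi$. So we only need such a $\xi$ of weight $\nu+1$ with $\rho(\xi)\notin\Bbbk P_i\xi$.

If ${\bf G}$ is not exceptional, let $\xi$ be the sum of the $q+1$ flags in $P_i/B$. Then $\Bbbk P_i\xi=\Bbbk\xi$, whereas $\rho(\xi)=1+qs_i$ is nonzero and has weight at most $2$.

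If ${\bf G}$ is exceptional, choose $i$ so that $P_i$ acts through $PSL_2(q)$. Take $\xi\in\mathcal{Q}\subset\Bbbk[P_i/B]$ of weight $d(q)$ with $\xi(B)=1$. Its coefficients sum to zero, so $\rho(\xi)=1-s_i$. This vector generates a $P_i$-module of dimension $q>\dim\mathcal{Q}$, so it does not lie in $\Bbbk P_i\xi$.
\end{proof}

\begin{Rem}
The only absolutely almost simple groups not covered by Proposition \ref{sharp} are those of type ${}^2A_{2m}$. For them the bound $q$ is sharp when $\op{char}\Bbbk$ divides $q+1$. Indeed, some $P_i/B$ is the classical unital, and the block $b$ from the proof of Lemma \ref{small} has $\rho(b)=1-s_i$. This vector is not in the span of the blocks, by the theorem of Hiss.
\end{Rem}

\begin{Rem}
The bound in Theorem \ref{main}(1) cannot be raised in general either. For $PGL_2(q)$ with $q+1=0$ in $\Bbbk$, the constant vector lies in $E_I$, has weight $q+1$, and generates a line. For $SL_2(q)$ with $q$ odd and $\Bbbk=\bar{\F}_2$, the code $\mathcal{Q}$ is a proper submodule of $E_I$ with a vector of weight $d(q)$.
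\end{Rem}

\section{Further questions}

The following questions are not answered here.

\smallskip
\noindent $\bullet$ For a given ${\bf G}$ and $J$, what is the least weight of a nonzero vector in a proper submodule of $E_J$? Theorem \ref{main} shows that it exceeds $\nu$.

\smallskip
\noindent $\bullet$ What is the least degree $m$ for which Corollary \ref{effective} holds for all $q$, $J$ and $\Bbbk$? Does the Coxeter number suffice for simple adjoint groups?

\smallskip
\noindent $\bullet$ What is the exact bound in Theorem \ref{main}(2) when all $P_i/B$ have more than $q+1$ points, and what is its analogue for the Suzuki and Ree groups?

\begin{thebibliography}{GGI}
{\small
\bibitem[Be]{Be} V. Bergelson, {\it Weakly mixing PET}, Ergodic Theory Dynam. Systems 7 (1987), 337--349.

\bibitem[BR]{BR} R. Bezrukavnikov, M. Rovinsky, {\it 0-cycles on Grassmannians as representations of projective groups}, arXiv:1811.08675.

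\bibitem[Bo]{Bo} A. Borel, {\it Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem[C]{C} R. W. Carter, {\it Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem[CD1]{CD1} X. Chen, J. Dong, {\it The permutation module on flag varieties in cross characteristic}, Math. Z. 293 (2019), 475--484; arXiv:1707.02592.

\bibitem[CD2]{CD2} X. Chen, J. Dong, {\it The decomposition of permutation module for infinite Chevalley groups}, Sci. China Math. 64 (2021); arXiv:1904.08077.

\bibitem[D1]{D1} J. Dong, {\it Irreducibility of certain subquotients of spherical principal series representations of reductive groups with Frobenius maps}, arXiv:1702.01888.

\bibitem[D2]{D2} J. Dong, {\it The decomposition of permutation module for infinite Chevalley groups, II}, Nagoya Math. J., doi:10.1017/nmj.2024.31; arXiv:2111.01443.

\bibitem[Ge]{Ge} M. Geck, {\it On the $\ell$-modular composition factors of the Steinberg representation}, arXiv:1504.04157.

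\bibitem[GGI]{GGI} D. Goldstein, R. M. Guralnick, I. M. Isaacs, {\it Inequalities for finite group permutation modules}, Trans. Amer. Math. Soc. 357 (2005); arXiv:math/0310169.

\bibitem[H]{H} G. Hiss, {\it Hermitian function fields, classical unitals, and representations of 3-dimensional unitary groups}, Indag. Math. (N.S.) 15 (2004), 223--243.

\bibitem[HT]{HT} F. Hivert, N. M. Thi\'ery, {\it The Hecke group algebra of a Coxeter group and its representation theory}, J. Algebra 321 (2009), 2230--2258.

\bibitem[Le]{Le} A. Leibman, {\it Multiple recurrence theorem for nilpotent group actions}, Geom. Funct. Anal. 4 (1994), 648--659.

\bibitem[LM]{LM} J. H. van Lint, F. J. MacWilliams, {\it Generalized quadratic residue codes}, IEEE Trans. Inform. Theory 24 (1978), 730--737.

\bibitem[M]{M} B. Mortimer, {\it The modular permutation representations of the known doubly transitive groups}, Proc. London Math. Soc. (3) 41 (1980), 1--20.

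\bibitem[PS]{PS} A. Putman, A. Snowden, {\it The Steinberg representation is irreducible}, Duke Math. J. 172 (2023); arXiv:2107.00794.

\bibitem[X]{X} N. Xi, {\it Some infinite dimensional representations of reductive groups with Frobenius maps}, Sci. China Math. 57 (2014); arXiv:1312.1159.

\bibitem[Y]{Y} R. Yang, {\it Irreducibility of infinite dimensional Steinberg modules of reductive groups with Frobenius maps}, J. Algebra 533 (2019); arXiv:1507.03795.
}
\end{thebibliography}

\end{document}
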